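\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AZ}{\mathbf{A}_{\Z}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of Dao's theorem on the Brauer--Manin obstruction for Markoff-type cubic surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

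\begin{document}
\maketitle

\begin{abstract}
Dao proved that a positive proportion of the relative character varieties of the four-holed sphere have an algebraic Brauer--Manin obstruction to strong approximation and none to the integral Hasse principle. We give a short proof, based on one conic fibration and two integral points of the Cayley cubic. It needs neither a sieve nor a computation of the Picard group. We also extend the theorem to the whole Brauer group.
\end{abstract}

\section{Introduction}

Let $\cU$ be an affine scheme of finite type over $\Z$ with smooth generic fibre $U$, and put $\cU(\AZ)=U(\R)\times\prod_p\cU(\Z_p)$. For $B\subset\Br U$, let $\cU(\AZ)^B$ be the set of $(u_v)\in\cU(\AZ)$ such that
\[
\sum_v \inv_v\alpha(u_v)=0\qquad\text{for all }\alpha\in B.
\]
This is a closed set containing $\cU(\Z)$; see \cite{CTX09}. If it is a proper subset of $\cU(\AZ)$, then $B$ obstructs \emph{strong approximation}. If it is moreover empty, then $B$ obstructs the \emph{integral Hasse principle}. One often replaces $U(\R)$ by its set of connected components, which changes nothing below.

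For the Markoff surfaces $x^2+y^2+z^2-xyz=m$, whose integral points were investigated by Ghosh and Sarnak \cite{GS22}, these obstructions were analysed by Loughran and Mitankin \cite{LM21} and by Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20}. Dao \cite{Dao24} took up the related family
\begin{equation}\label{eq:surface}
x^2+y^2+z^2+xyz=ax+by+cz+d,
\end{equation}
whose coefficients depend on $k=(k_1,k_2,k_3,k_4)\in\Z^4$ through
\begin{equation}\label{eq:abcd}
\begin{gathered}
a=k_1k_2+k_3k_4,\qquad b=k_1k_4+k_2k_3,\qquad c=k_1k_3+k_2k_4,\\
d=4-k_1^2-k_2^2-k_3^2-k_4^2-k_1k_2k_3k_4.
\end{gathered}
\end{equation}
From now on $\cU$ is the scheme over $\Z$ defined by \eqref{eq:surface} and \eqref{eq:abcd}, and $X\subset\PP^3_\Q$ is the closure of its generic fibre $U$. Our aim is a simpler proof of the main result of \cite{Dao24}.

\begin{theorem}[{\cite[Theorem 1.3]{Dao24}}]\label{thm:main}
As $M\to+\infty$,
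\[
\#\bigl\{k\in\Z^4:\ \max_i|k_i|\le M,\ X\text{ is smooth},\
\emptyset\ne\cU(\AZ)^{\Br_1U}\ne\cU(\AZ)\bigr\}\asymp M^4 .
\]
\end{theorem}

The proof in \cite{Dao24} obtains $\Br_1U$ from the equations of the 27 lines and the Galois cohomology of the Picard lattice. It evaluates the generator by a calculation modulo $p^3$ at a ramified prime $p\ge11$, with parameters found by counting points on an auxiliary curve. It proves local solubility under coprimality conditions on $k$, which are then counted with the Ekedahl--Poonen sieve.

We keep Dao's outline: one class generates $\Br_1U$ modulo constants, and its invariant takes both values at one prime (compare \cite{BBL16,LM21}). The three arguments just described are replaced as follows.
\begin{enumerate}
\item The coordinate $x$ fibres $U$ in conics, with a monic quartic $f(x)g(x)$ as discriminant. This fibration shows that the generator is the quaternion algebra $(k_1^2-4,f(x))$.
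\item We take $k\equiv0 \bmod 18$, so that $\cU$ is $2$-adically and $3$-adically close to the Cayley cubic $x^2+y^2+z^2+xyz=4$. The points $(0,0,2)$ and $(1,1,1)$ of that cubic give the two invariants at $3$.
\item A monic quartic cannot vanish on all of $\mathbb{F}_p$ if $p\ge5$. This gives $\Z_p$-points with no condition on $k$, so there is nothing to sieve.
\end{enumerate}

The tools are known. The factorisation of the discriminant is familiar from the study of real character varieties; see \cite{BG99} and \cite[Section 5.2]{Gol09}. The residue method for conic bundles is standard \cite[Section 11.3]{CTS21}. It was applied to projective Markoff surfaces in \cite[Section 3]{LM21} and to their twists in \cite{TW26}. The idea of testing a residue at infinity on affine lines comes from \cite[Proposition 4.1]{LM21}, where it is traced to \cite[Proposition 3.1]{CTW12}. Dao uses it for transcendental classes \cite[Proposition 3.9]{Dao24}.

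Section 2 lists the general facts on Brauer groups that we need; no result of \cite{Dao24} is assumed. Section 3 treats the fibration and $\Br_1U$. Section 4 contains the local calculations and completes the proof of Theorem \ref{thm:main}. Section 5, which that proof does not use, gives an explicit lower density and passes from $\Br_1U$ to $\Br U$.

\medskip
\textbf{Notation.} We write $\Br V=\HH^2_{\text{\'et}}(V,\mathbb{G}_m)$ and $\Br_1U=\ker(\Br U\to\Br U_{\overline\Q})$. A class is \emph{constant} if it comes from the ground field. The class of a quaternion algebra is written $(u,w)$. It is bimultiplicative, is killed by $2$, and vanishes exactly when $w$ is a norm from the extension obtained by adjoining $\sqrt u$. Finally, we put
\[
D_i=k_i^2-4,\qquad K_1=\Q(\sqrt{D_1},\sqrt{D_2}),\qquad
K_2=\Q(\sqrt{D_3},\sqrt{D_4}),\qquad E=K_1K_2 .
\]

\section{Background}

Let $V$ be a smooth integral variety over a field $K$ of characteristic zero. Each prime divisor $Z\subset V$ has a residue map $\partial_Z\colon\Br K(V)\to\HH^1(K(Z),\Q/\Z)$, compatible with extension of $K$. For $D\in K^\times$ and $h\in K(V)^\times$, the residue of $(D,h)$ is the quadratic character attached to $D^{\operatorname{ord}_Z h}$. We use the following facts; see \cite[Sections 1.5, 3.7 and 7.2]{CTS21}.
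\begin{enumerate}
\item[(B1)] $\Br V$ is the subgroup of $\Br K(V)$ on which all the $\partial_Z$ vanish.
\item[(B2)] If $Z$ is smooth and $\alpha\in\Br(V\setminus Z)$, then $\partial_Z\alpha\in\HH^1_{\text{\'et}}(Z,\Q/\Z)$. Let $\varphi\colon V'\to V$ be a morphism of smooth integral varieties with $\varphi(V')\not\subset Z$. If $Z'$ is a component of multiplicity one of $\varphi^*Z$, then $\partial_{Z'}(\varphi^*\alpha)$ is the pullback of $\partial_Z\alpha$.
\item[(B3)] If $V$ is $\Aff^1_K$ or a smooth projective conic, then every class in $\Br V$ is constant.
\end{enumerate}

\section{The Brauer group of Markoff-type cubic surfaces}

\subsection{Geometry of the conic fibration}

Let $F=x^2+y^2+z^2+xyz-ax-by-cz-d$, with partial derivatives $F_y=2y+xz-b$ and $F_z=2z+xy-c$. Put
\[
f=x^2-k_1k_2x+k_1^2+k_2^2-4,\qquad g=x^2-k_3k_4x+k_3^2+k_4^2-4.
\]
These quadratics have discriminants $D_1D_2$ and $D_3D_4$.

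\begin{lemma}
For every $k$, the following identities hold in $\Z[x,y,z]$:
\begin{gather}
4f=(k_1x-2k_2)^2-D_1(x^2-4),\qquad 4g=(k_3x-2k_4)^2-D_3(x^2-4),\label{eq:f}\\
fg=(x^2-4)(x^2-ax-d)+b^2-bcx+c^2,\label{eq:disc}\\
fg=F_y^2-xF_yF_z+F_z^2+(x^2-4)F.\label{eq:norm}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:f}, expand. For \eqref{eq:disc}, compare coefficients using
\[
bc=k_1k_2(k_3^2+k_4^2)+k_3k_4(k_1^2+k_2^2),\qquad
b^2+c^2=(k_1^2+k_2^2)(k_3^2+k_4^2)+4k_1k_2k_3k_4 .
\]
Then \eqref{eq:norm} follows, because
\[
F_y^2-xF_yF_z+F_z^2=(4-x^2)(y^2+xyz+z^2-by-cz)+b^2-bcx+c^2.\qedhere
\]
\end{proof}

We complete the fibres of $x\colon U\to\Aff^1$ to projective conics. This gives the surface $Y\subset\Aff^1_\Q\times\PP^2_\Q$ with equation
\begin{equation}\label{eq:conic}
y^2+xyz+z^2-(by+cz)t+(x^2-ax-d)t^2=0
\end{equation}
and its projection $\pi\colon Y\to\Aff^1_\Q$. By \eqref{eq:disc}, the Hessian determinant of the quadratic form \eqref{eq:conic} in $y,z,t$ is $-2f(x)g(x)$. So in any characteristic other than $2$, the conic is singular exactly when $f(x)g(x)=0$.

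The complement of $U$ in $Y$ is the divisor $Z=\{t=0\}$, with equation $y^2+xyz+z^2=0$. The coordinate $s=-y/z$ identifies $Z$ with $\mathbb{G}_m$, and $x=s+s^{-1}$ on $Z$.

\begin{lemma}\label{lem:geometry}
Suppose that $[E:\Q]=16$.
\begin{enumerate}
\item[(1)] The polynomials $f,g$ are irreducible and distinct. The surfaces $X$ and $Y$ are smooth and geometrically integral.
\item[(2)] Let $\xi_1$ be a root of $f$ and $\xi_2$ a root of $g$. For $j=1,2$, the conic over $\xi_j$ is a union of two distinct lines, each defined over $K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The splitting fields $\Q(\sqrt{D_1D_2})$ and $\Q(\sqrt{D_3D_4})$ of $f$ and $g$ are distinct quadratic fields. In particular, $fg$ has no multiple root. At a singular point of $U$, the right side of \eqref{eq:norm} would vanish to order at least two. Hence $U$ is smooth. On the plane at infinity, the partial derivatives of the cubic form defining $X$ are $yz$, $xz$, $xy$ and $x^2+y^2+z^2$, which have no common zero. Thus $X$ is smooth, and so geometrically integral. The surface $Y$ is the union of $U$ and the smooth Cartier divisor $Z$, so it has the same two properties.

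(2) Since $\xi_j$ is irrational, $\xi_j^2-4\ne0$. By \eqref{eq:f}, this number is a square in $K_j$. So the singular conic over $\xi_j$ meets $t=0$ in exactly two points, both defined over $K_j$. It therefore consists of two distinct lines, one through each point, and an automorphism of $\overline\Q/K_j$ cannot exchange them.
\end{proof}

\subsection{The algebraic Brauer group}

\begin{proposition}\label{prop:brauer}
If $[E:\Q]=16$, then $\cA=(D_1,f(x))$ belongs to $\Br_1U$ and generates it modulo constant classes.
\end{proposition}

\begin{proof}
\emph{Step 1: the class $\cA$.} By \eqref{eq:f}, we have $(D_1(x^2-4),f)=(D_3(x^2-4),g)=0$. By \eqref{eq:norm}, the function $fg$ is a value over $\Q(U)$ of the norm form $u^2-xuw+w^2$, so $(x^2-4,fg)=0$. Hence, in $\Br\Q(U)$,
\begin{equation}\label{eq:A}
\cA=(D_1,f)=(x^2-4,f)=(x^2-4,g)=(D_3,g).
\end{equation}
The first symbol is unramified where $f\neq0$, and the last where $g\ne0$. These open sets cover $U$, so $\cA\in\Br U$ by (B1). It is split by $\Q(\sqrt{D_1})$, so $\cA\in\Br_1U$.

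\smallskip
\emph{Step 2: every $\alpha\in\Br_1U$ extends to $Y$.} For $j=1,2$, choose a $K_j$-line $\ell_j$ in the conic over $\xi_j$. The pullback of $Z$ to $\ell_j$ is cut out by the linear form $t$, so it is a single reduced $K_j$-point $P_j$. By (B3), the class $\alpha$ is constant on $\ell_j\setminus P_j\cong\Aff^1_{K_j}$, and so has no residue at $P_j$. Thus (B2) gives
\begin{equation}\label{eq:vanish}
(\partial_Z\alpha)(P_j)=0\quad\text{in }\HH^1(K_j,\Q/\Z),\qquad j=1,2.
\end{equation}
As $\alpha$ vanishes over $\overline\Q$, so does $\partial_Z\alpha$. Since $Z$ is geometrically connected, $\partial_Z\alpha$ comes from a character $\chi\in\HH^1(\Q,\Q/\Z)$. By \eqref{eq:vanish}, the cyclic field cut out by $\chi$ lies in $K_1\cap K_2=\Q$. Hence $\partial_Z\alpha=0$, and $\alpha\in\Br Y$ by (B1).

\smallskip
\emph{Step 3: descent to the base.} By (B3) for the generic fibre, $\alpha=\pi^*\beta$ for some $\beta\in\Br\Q(x)$. Let $m$ be a closed point of $\Aff^1_\Q$. The fibre over $m$ is reduced and $\alpha$ is unramified on $Y$. So by (B2), applied near $m$, the character $\partial_m\beta$ becomes trivial over the function field of each component of that fibre.

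If $m\ne(f),(g)$, the fibre is geometrically integral, and therefore $\partial_m\beta=0$. If $m=(f)$, then $\partial_m\beta$ becomes trivial over the function field of $\ell_1$, hence over its field of constants $K_1=\Q(\xi_1)(\sqrt{D_1})$. Thus $\partial_m\beta$ is either $0$ or $\partial_m(D_1,f)$. In the same way, the residue at $m=(g)$ is either $0$ or $\partial_m(D_3,g)$. Consequently, for suitable $e_1,e_2\in\{0,1\}$, the class
\[
\beta-e_1(D_1,f)-e_2(D_3,g)
\]
has no residue on $\Aff^1_\Q$. It is constant by (B1) and (B3). By \eqref{eq:A}, its pullback is $\alpha-(e_1+e_2)\cA$.
\end{proof}

\begin{remark}
The class $\cA$ is not new. The generator in \cite[Theorem 3.8]{Dao24} is the corestriction from $\Q(\xi_1)$ of $\bigl(x-\xi_1,(k_1\sqrt{D_2}+k_2\sqrt{D_1})^2\bigr)$. The second entry is $D_1$ times a square of $\Q(\xi_1)$, so this corestriction equals $\cA$ by the projection formula. Also, if $A,B\in\mathrm{SL}_2$ have traces $k_1,k_2$ and $\tr AB=x$, then $f(x)=\tr(ABA^{-1}B^{-1})-2$. So $\cA$ is the usual quaternion algebra attached to an $\mathrm{SL}_2$-character; see \cite[Section 3.6]{MR03} and \cite[Corollary 2.9]{CRS22}.
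\end{remark}

\section{The Brauer--Manin obstruction}

\subsection{Local points and local invariants}

\begin{lemma}\label{lem:large}
For every $k\in\Z^4$, we have $U(\R)\neq\emptyset$ and $\cU(\Z_p)\ne\emptyset$ for all $p\ge5$.
\end{lemma}

\begin{proof}
The cubic polynomial $F(x,x,x)$ has a real root. If $p\ge5$, there is $x_0\in\mathbb{F}_p$ at which the monic quartic $fg$ does not vanish. The conic \eqref{eq:conic} over $x_0$ is smooth, so it has $p+1$ points over $\mathbb{F}_p$, at most two of which have $t=0$. Any other point lifts to $\cU(\Z_p)$ by Hensel's lemma.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $k\in(18\Z)^4$ satisfy $[E:\Q]=16$. Then $X$ is smooth and
\[
\emptyset\ne\cU(\AZ)^{\Br_1U}\ne\cU(\AZ).
\]
\end{theorem}

\begin{proof}
Smoothness is part of Lemma \ref{lem:geometry}. Modulo $18^2=4\cdot81$ we have $a\equiv b\equiv c\equiv0$ and $d\equiv4$, and also
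\[
F(0,0,z)\equiv z^2-4,\qquad F(1,1,z)\equiv z^2+z-2,\qquad f(x)\equiv x^2-4 .
\]
We apply Hensel's lemma in the variable $z$.
\begin{itemize}
\item $F(1,1,z)$ has the simple root $1$ modulo $2$, so $\cU(\Z_2)\ne\emptyset$.
\item $F(0,0,z)$ has the simple root $2$ modulo $3$, which gives $Q_0=(0,0,z_0)\in\cU(\Z_3)$.
\item $F(1,1,1)\equiv0$ and $F_z(1,1,1)\equiv3$ modulo $81$. So $v_3(F)>2v_3(F_z)$ at $(1,1,1)$, which gives $Q_1=(1,1,z_1)\in\cU(\Z_3)$.
\end{itemize}
Since $D_1\equiv-1\bmod 3$, the extension $\Q_3(\sqrt{D_1})/\Q_3$ is quadratic and unramified. Its nonzero norms are the elements of even valuation. Now $v_3(f(0))=0$ and $v_3(f(1))=1$, so
\[
\inv_3\cA(Q_0)=0,\qquad \inv_3\cA(Q_1)=\tfrac12 .
\]
By the first item and Lemma \ref{lem:large}, we can fix a real point and a $\Z_p$-point for each $p\ne3$. Adding $Q_0$ or $Q_1$ at $3$ gives two elements of $\cU(\AZ)$. The sums of the invariants of $\cA$ at these elements lie in $\frac12\Z/\Z$ and differ by $\frac12$, so exactly one of the sums vanishes. Finally, $\cU(\AZ)^{\Br_1U}=\cU(\AZ)^{\{\cA\}}$ by Proposition \ref{prop:brauer} and global reciprocity.
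\end{proof}

\subsection{The counting result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The count is at most $(2M+1)^4$. For the lower bound, put $(p_1,p_2,p_3,p_4)=(5,7,11,13)$ and require
\begin{equation}\label{eq:crt}
k_i\equiv0 \bmod 18,\qquad k_i\equiv2+p_i \bmod p_i^2,\qquad
k_i\equiv0\bmod p_j\quad(j\ne i).
\end{equation}
By the Chinese remainder theorem, each $k_i$ ranges over an arithmetic progression, so there are $\gg M^4$ such $k$ with $\max|k_i|\le M$. For each of them, $v_{p_i}(D_i)=1$ and $v_{p_j}(D_i)=0$ for $j\ne i$. Hence the $D_i$ are independent in $\Q^\times/\Q^{\times2}$. This means that $[E:\Q]=16$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Further remarks}

\subsection{An explicit density}

The primes in \eqref{eq:crt} serve only to force $[E:\Q]=16$. The next proposition shows that this condition almost always holds. By Theorem \ref{thm:criterion}, the set counted in Theorem \ref{thm:main} therefore has lower density at least $18^{-4}$.

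\begin{proposition}
Only $O(M^3\log M)$ vectors $k\in\Z^4$ with $\max|k_i|\le M$ satisfy $[E:\Q]<16$.
\end{proposition}

\begin{proof}
After discarding $O(M^3)$ vectors, we may assume that all $|k_i|\ge3$, so that each $D_i$ is a positive nonsquare. If $[E:\Q]<16$, then some $D_i$ is, modulo squares, a product of some of the other three. Fix $i$ and the other three coordinates. This leaves at most seven choices for the field $\Q(\sqrt{D_i})$. The number $(|k_i|+\sqrt{D_i})/2$ is a unit of that field, lies in $(1,M]$, and determines $|k_i|$. There are $O(\log M)$ such units, uniformly in the field, since the fundamental unit is at least $(1+\sqrt5)/2$.
\end{proof}

\subsection{The transcendental Brauer group}

At the end of \cite[Section 4]{Dao24}, Dao raises the problem of obtaining the count for the whole Brauer group. A sign condition on $k$ is enough for this.

\begin{proposition}
Suppose that $[E:\Q]=16$, that all $|k_i|\ge3$, and that $k_1k_2k_3k_4<0$. Then $\Br U=\Br_1U$. Consequently, Theorem \ref{thm:main} also holds with $\Br U$ in place of $\Br_1U$.
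\end{proposition}

\begin{proof}
Let $\alpha\in\Br U$. By Kummer theory, $\HH^1(Z_{\overline\Q},\Q/\Z)=\Q/\Z(-1)$. The Galois invariants of this group have order two, and are generated by the class $[s]$ of the double cover given by $\sqrt s$. Hence $\partial_Z\alpha=\chi+e[s]$ with $\chi\in\HH^1(\Q,\Q/\Z)$ and $e\in\{0,1\}$.

The proof of \eqref{eq:vanish} did not use that $\alpha$ is algebraic. As $K_1,K_2\subset\R$, we may restrict the two equations \eqref{eq:vanish} to $\R$ and subtract them. This shows that $(s(P_1)s(P_2))^e>0$. The roots of $f$ are real, with positive product and with sum $k_1k_2$. Since $s(P_1)+s(P_1)^{-1}=\xi_1$, the number $s(P_1)$ has the sign of $k_1k_2$. Likewise $s(P_2)$ has the sign of $k_3k_4$. Therefore $e=0$ and $\partial_Z\alpha=\chi$. From this point the proof of Proposition \ref{prop:brauer} applies unchanged, and shows that $\alpha$ or $\alpha-\cA$ is constant.

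For the last assertion, note that $\gg M^4$ solutions of \eqref{eq:crt} satisfy $-M\le k_1\le-3$ and $3\le k_2,k_3,k_4\le M$.
\end{proof}

\end{document}
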